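\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\KK}{\mathcal K}
\newcommand{\dbar}{\overline\partial}
\newcommand{\Omegabar}{\overline\Omega}

\begin{document}

\title{Sharp dependence on the dimension in the sup-norm estimate for $\dbar$ on product domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Omega\subset\CC$ be a bounded domain with $C^{1,\alpha}$ boundary. S.-Y. Li proved that the canonical solution of $\dbar u=f$ on $\Omega^n$ satisfies $\|u\|_\infty\le C\|f\|_\infty$. We show that the best constant in this estimate is $n!$, up to factors depending only on $\Omega$. In the same sense, the least norm of a linear solution operator is $\pi^{-n}n!$. We also construct data of norm one for which every solution has norm at least $(cn/\log^2n)^{n/4}$. Thus the logarithm of the best constant in Kerzman's problem has order $n\log n$.
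\end{abstract}

\section{Introduction}

Let $\Omega$ be a bounded domain in $\CC$, and let $f=\sum_{j=1}^nf_jd\bar z_j$ be a $\dbar$-closed form with coefficients in $L^2(\Omega^n)$. It follows from H\"ormander's theorem \cite{Ho} that $\dbar u=f$ has exactly one $L^2$ solution orthogonal to the holomorphic functions. This is the canonical solution, and we denote it by $S[f]$. After sup-norm estimates had been found on strictly pseudoconvex domains, Kerzman \cite{Ker} asked in 1971 whether bounded data on the unit polydisc $D^n$ always admit a bounded solution.

For data with additional regularity, estimates on product domains were given by Henkin \cite{Hen}, Landucci \cite{Lan}, Chen and McNeal \cite{CM}, Fassina and Pan \cite{FP}, and Dong, Pan and Zhang \cite{DPZ}. Kerzman's question was answered independently by Yuan \cite{Yu} and Li \cite{Li}. They proved that
\begin{equation}\label{li}
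\|S[f]\|_{L^\infty(\Omega^n)}\le C\|f\|_{L^\infty_{(0,1)}(\Omega^n)}
\end{equation}
when $\partial\Omega$ is $C^2$ and $C^{1,\alpha}$, respectively. With other solution operators, Li, Long and Luo \cite{LLL} obtained sup-norm estimates for Lipschitz factors, and Yao and Zhang \cite{YZ} obtained Sobolev estimates in all degrees.

These works do not determine the size of the constant. In \cite[(5.11)]{Li} and in the introduction of \cite{LLL} it is written as an $n$-th power; we shall see that the base of that power cannot be independent of $n$. The growth in $n$ matters for the $\dbar$-equation in infinitely many variables. In that context Lempert \cite[Corollary 3.2]{Le} gave an interior estimate whose constant grows exponentially.

The purpose of this paper is to prove \eqref{li} with the optimal order of the constant, and to find how much can be gained by using other solutions. We write
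\[
\|f\|_p=\max_j\|f_j\|_{L^p(\Omega^n)},\qquad \|f\|_*=\Big\|\sum_j|f_j|\Big\|_{L^\infty(\Omega^n)} .
\]
Our upper bounds use the smaller norm $\|f\|_\infty$ and our lower bounds use the larger norm $\|f\|_*$. Hence both hold if $f(z)$ is measured by its Euclidean length.

\begin{theorem}\label{A}
Let $\Omega\subset\CC$ be a bounded domain with $C^{1,\alpha}$ boundary, $\alpha>0$. There are $c,C>0$, depending only on $\Omega$, such that the following hold for all $n\ge1$.

(i) For every $\dbar$-closed $f\in L^2_{(0,1)}(\Omega^n)$ and every $1\le p\le\infty$,
\[
\|S[f]\|_p\le C\,n!\,\|f\|_p .
\]

(ii) There is a $\dbar$-closed $f$ with $\|f\|_*\le1$ and $\|S[f]\|_\infty\ge c\,n!$.
\end{theorem}

A {\it linear solution operator} is a linear map $E$ from the bounded $\dbar$-closed $(0,1)$-forms on $\Omega^n$ to $L^\infty(\Omega^n)$ such that $\dbar E[f]=f$. The best such operator improves on $S$ by the factor $\pi^{-n}$.

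\begin{theorem}\label{B}
For $\Omega$ as above, there are $c,C>0$ such that the following hold for all $n\ge1$.

(i) There is a linear solution operator $H$ with
\[
\|H[f]\|_\infty\le C\,\pi^{-n}n!\,\|f\|_\infty .
\]

(ii) For every linear solution operator $E$ there is a $\dbar$-closed $f$ with $\|f\|_*\le1$ and $\|E[f]\|_\infty\ge c\,\pi^{-n}n!$.
\end{theorem}

No choice of solution, linear or not, satisfies an exponential bound.

\begin{theorem}\label{C}
For $\Omega$ as above, there is $c>0$ such that for each $n\ge2$ there is a $\dbar$-closed $(0,1)$-form $f$ on $\Omega^n$, with $\|f\|_*\le1$, for which every solution of $\dbar u=f$ satisfies
\[
\|u\|_\infty\ge\Big(\frac{c\,n}{\log^2n}\Big)^{n/4}.
\]
\end{theorem}

Let $\kappa_n(\Omega)$ be the infimum of all $\kappa$ such that every bounded $\dbar$-closed $f$ admits some solution with $\|u\|_\infty\le\kappa\|f\|_\infty$. Theorems \ref{B} and \ref{C} give
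\begin{equation}\label{kappa}
(n!)^{1/4-o(1)}\le\kappa_n(\Omega)\le C\pi^{-n}n!.
\end{equation}
So $\log\kappa_n(\Omega)$ has order $n\log n$. We have not determined the exact exponent of $n!$ in \eqref{kappa}.

The paper is arranged in the following way. Section 2 contains one-variable kernel estimates in which the coefficient of the logarithm is exact. Section 3 gives a series formula for solutions on $\Omega^n$. The three theorems are proved in Sections 4, 5 and 6. Section 7 treats a fixed $p<\infty$ and vector-valued data.

\section{Estimates for Green's function and the Bergman kernel}

We may assume $0<\alpha<1$. Throughout, $c$ and $C$ denote positive constants that depend only on $\Omega$, and never on $n$.

The boundary of $\Omega$ consists of finitely many disjoint Jordan curves. For each such curve $\gamma$, let $\phi_\gamma$ map the component of $\widehat\CC\setminus\gamma$ containing $\Omega$ conformally onto $D$. By the Kellogg--Warschawski theorem \cite[Theorems 3.5 and 3.6]{Po}, $\phi=\phi_\gamma$ belongs to $C^{1,\alpha}(\Omegabar)$, is injective on $\Omegabar$, and has $\phi'\ne0$ there. Hence, for distinct $z,w\in\Omegabar$,
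\begin{equation}\label{kw}
\begin{gathered}
c|z-w|\le|\phi(z)-\phi(w)|\le C|z-w|,\\
\Big|\frac{\phi'(z)}{\phi'(w)}-1\Big|+\Big|\frac{\phi(z)-\phi(w)}{\phi'(w)(z-w)}-1\Big|\le C|z-w|^\alpha .
\end{gathered}
\end{equation}
Fix $c_0\in(0,1/2)$ so small that, for each $z\in\Omega$, at most one $\gamma$ satisfies $|\phi_\gamma(z)|>1-c_0$.

Let $G$ be the Green's function of $\Omega$, normalized so that $G(z,w)-\frac1\pi\log|z-w|^2$ is harmonic in each variable. Let $P$ be the Bergman projection of $\Omega$. By Schiffer's formula (see \cite{Be} or \cite[(2.6)]{Li}), its kernel is $K(z,w)=\partial_z\partial_{\bar w}G(z,w)$ for $z\ne w$. Put
\[
K_\gamma(z,w)=\frac{\phi_\gamma'(z)\overline{\phi_\gamma'(w)}}{\pi\big(1-\phi_\gamma(z)\overline{\phi_\gamma(w)}\big)^2}.
\]

\begin{lemma}\label{green}
(i) $|\partial_zG(z,w)|\le C/|z-w|$. For fixed $z\in\Omega$, the function $\partial_zG(z,\cdot)$ is $C^1$ on $\Omegabar\setminus\{z\}$ and vanishes on $\partial\Omega$.

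(ii) $K-\sum_\gamma K_\gamma$ is bounded on $\Omega\times\Omega$.
\end{lemma}

\begin{proof}
By compactness it suffices to work near a point $(a,b)\in\Omegabar\times\Omegabar$. Suppose that, near $(a,b)$, a function $F$ on $\Omega\times\Omega$ is bounded, is harmonic in each variable, and tends to zero when one variable tends to $\partial\Omega$. Use $\phi_\gamma$ as a coordinate near a point of $\gamma$. Odd reflection in each variable then extends $F$ to a bounded separately harmonic function on a product of discs. By Poisson's formula this extension is smooth. The chain rule, which here involves only first derivatives of the $\phi_\gamma$, shows that $\partial_zF$ and $\nabla_w\partial_zF$ are bounded and continuous up to the boundary near $(a,b)$.

If $a\ne b$, take $F=G$. All $K_\gamma$ are bounded near $(a,b)$, and this case also gives the second statement in (i). If $a=b\in\Omega$, take $F=G-\frac1\pi\log|z-w|^2$. If $a=b\in\gamma$, take $F=G-G_\gamma$, where
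\[
G_\gamma(z,w)=\frac1\pi\log\Big|\frac{\phi_\gamma(z)-\phi_\gamma(w)}{1-\phi_\gamma(z)\overline{\phi_\gamma(w)}}\Big|^2 .
\]
For $z$ near $a$, this $F$ is bounded by the maximum principle in $w$. Moreover $|\partial_zG_\gamma|\le C/|z-w|$ and $\partial_z\partial_{\bar w}G_\gamma=K_\gamma$, while $K_{\gamma'}$ is bounded near $(a,a)$ for $\gamma'\ne\gamma$.
\end{proof}

\begin{lemma}\label{logup}
For $z\in\Omega$ and $0<r\le1$,
\[
\int_{\Omega\cap\{|w-z|\ge r\}}|K(z,w)|\,dA(w)\le\log\frac1r+C .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{green} we may replace $K$ by the single $K_\gamma$, if there is one, for which $\zeta=\phi_\gamma(z)$ has $|\zeta|>1-c_0$. Substitute $\xi=1-\zeta\overline{\phi_\gamma(w)}$. Since $|\xi|\ge|\zeta-\phi_\gamma(w)|\ge c|z-w|$, \eqref{kw} gives
\[
|K_\gamma(z,w)|\,dA(w)\le\frac{1+C|\xi|^\alpha}{\pi|\zeta|^2|\xi|^2}\,dA(\xi).
\]
The point $\xi$ lies in the right half-plane, and $\rho\le|\xi|\le2$ with $\rho=\max\{cr,1-|\zeta|\}$. So the integral is at most
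\[
|\zeta|^{-2}\log\frac2\rho+C\le\log\frac2{cr}+(|\zeta|^{-2}-1)\log\frac2{1-|\zeta|}+C\le\log\frac1r+C .\qedhere
\]
\end{proof}

The next lemma shows that the coefficient $1$ of the logarithm is attained. Fix $a\in\partial\Omega$ and put
\begin{equation}\label{vs}
v_s(w)=\frac{\bar w-\bar a}{w-a}\,e^{-s/|w-a|},\qquad 0<s\le1 .
\end{equation}

\begin{lemma}\label{loglow}
There are points $a_\nu\in\Omega$ tending to $a$ such that
\[
\liminf_{\nu\to\infty}|Pv_s(a_\nu)|\ge\log\frac1s-C,\qquad 0<s\le1 .
\]
\end{lemma}

\begin{proof}
Let $a\in\gamma$ and $\phi=\phi_\gamma$. After a rotation, $\phi(a)=1$. For large $\nu$ put $a_\nu=\phi^{-1}(1-1/\nu)$. By Lemma \ref{green}, $K(a_\nu,\cdot)-K_\gamma(a_\nu,\cdot)$ is bounded uniformly in $\nu$. Since $|1-t\bar\eta|\ge|1-\eta|/2$ for $0\le t\le1$ and $\eta\in D$, we have $|K_\gamma(a_\nu,w)|\le C|w-a|^{-2}$. By dominated convergence it suffices to bound $|\int_\Omega K_\gamma(a,w)v_s(w)\,dA(w)|$ from below.

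With $r=|w-a|$, \eqref{kw} gives
\[
K_\gamma(a,w)v_s(w)=\frac{\phi'(a)}{\overline{\phi'(a)}}\,\frac{e^{-s/r}}{\pi r^2}\,\big(1+O(r^\alpha)\big).
\]
The error term has bounded integral. For $r$ less than some $r_0>0$, the part of the circle $|w-a|=r$ lying in $\Omega$ has angular measure at least $\pi-Cr^\alpha$. Hence the modulus of the integral is at least
\[
\int_0^{r_0}e^{-s/r}\,\frac{dr}r-C\ge\log\frac1s-C .\qedhere
\]
\end{proof}

The Cauchy kernel does not vanish on $\partial\Omega$, so it needs a boundary cutoff. The coefficient of the logarithm is then $1/\pi$.

\begin{lemma}\label{cauchy}
For $0<r\le1$ there is a Lipschitz function $\rho_r:\Omegabar\to[0,1]$, vanishing on $\partial\Omega$, such that for all $z\in\Omega$
\[
\int_\Omega\frac{1-\rho_r(w)}{|z-w|}\,dA(w)\le Cr,\qquad
\int_{\Omega\cap\{|w-z|\ge r\}}\frac{|\partial_{\bar w}\rho_r(w)|}{\pi|z-w|}\,dA(w)\le\frac1\pi\log\frac1r+C .
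\]
\end{lemma}

\begin{proof}
Let $\epsilon=c_0r^2/2$ and $\rho_r=\prod_\gamma\min\{1,(1-|\phi_\gamma|)/\epsilon\}$. The set $\{\rho_r<1\}$ has area at most $Cr^2$. The integral of $|z-w|^{-1}$ over a set of given area is largest for a disc centered at $z$. This proves the first estimate.

Next, $|\partial_{\bar w}\rho_r|\le(2\epsilon)^{-1}\sum_\gamma|\phi'_\gamma|\,\mathbf 1_{\{|\phi_\gamma|>1-\epsilon\}}$ almost everywhere. Put $\zeta=\phi_\gamma(z)$ and $\eta=\phi_\gamma(w)$. By \eqref{kw}, the term with index $\gamma$ contributes at most
\[
\frac1{2\pi\epsilon}\int_{1-\epsilon}^1\int_{|\eta|=t,\ |\eta-\zeta|\ge cr}\big(|\eta-\zeta|^{-1}+C|\eta-\zeta|^{\alpha-1}\big)\,|d\eta|\,dt .
\]
This is bounded if $|\zeta|\le1-c_0$. For the one remaining $\gamma$, let $L(x)$ be the length of $\{|\eta|=t,\ |\eta-\zeta|\le x\}$. Then $L(x)\le2\pi$, and $L(x)\le2t\arcsin(x/t)\le2x+Cx^2$ for $x\le1/2$. The inner integral is therefore at most
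\[
\int_{cr}^\infty\frac{L(x)}{x^2}\,dx+C\le2\log\frac1r+C .\qedhere
\]
\end{proof}

\section{A series formula for solutions of $\dbar$-equations}

Let $T$ be the canonical solution operator of $\Omega$. A subscript $j$ on a one-variable operator will mean that it acts in $z_j$. Li's formula \cite[Theorem 3.2]{Li} is
\begin{equation}\label{liformula}
S[f]=\sum_{j=1}^nP_1\cdots P_{j-1}T_jf_j .
\end{equation}
Like the formula of Nijenhuis and Woolf \cite{NW}, it comes from a telescoping sum. It does not give \eqref{li} directly, because $P$ is unbounded on $L^\infty$. We shall join $I$ to $P$ by a sequence of bounded operators and telescope at each step.

We treat two kernels together. Let $\chi(x)=\min\{1,(x-1)_+\}$. Put $t_0=0$, and for $m\ge1$ define
\begin{align*}
\text{Case 1:}\quad&t=\partial_zG(z,w),&&t_m=t\,\chi(e^m|z-w|),&&\lambda=1;\\
\text{Case 2:}\quad&t=\frac1{\pi(z-w)},&&t_m=t\,\chi(e^m|z-w|)\,\rho_{e^{-m}}(w),&&\lambda=\frac1\pi .
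\end{align*}
Let $T$ and $T^{(m)}$ be the integral operators on $\Omega$ with kernels $t$ and $t_m$. In both cases $\partial_{\bar z}Tg=g$. Put
\[
P^{(m)}u(z)=u(z)+\int_\Omega\partial_{\bar w}t_m(z,w)\,u(w)\,dA(w),
\]
so that $P^{(0)}=I$. All these operators are bounded on $L^2(\Omega)$. In this section, $1\le p\le\infty$ in Case 1 and $p=\infty$ in Case 2.

\begin{proposition}\label{one}
The operator norms on $L^p(\Omega)$ satisfy
\begin{equation}\label{norms}
\|T-T^{(m)}\|\le Ce^{-m},\qquad\|P^{(m)}\|\le\lambda(m+C_1),
\end{equation}
where $C_1$ depends only on $\Omega$. If $u$ and $g=\partial_{\bar z}u$ belong to $L^2(\Omega)$, then
\begin{equation}\label{hom}
P^{(m)}u=u-T^{(m)}g .
\end{equation}
In Case 1 we also have $Pu=u-Tg$.
\end{proposition}

\begin{proof}
In both cases $|t|\le C/|z-w|$. So the integral of $|t|$ over $|z-w|\le2e^{-m}$, in either variable, is at most $Ce^{-m}$. For the same reason, the term of $\partial_{\bar w}t_m$ in which the derivative falls on $\chi$ has bounded integral in either variable. In Case 1 the other term is $K(z,w)\chi(e^m|z-w|)$, whose modulus is symmetric in $z$ and $w$. Thus \eqref{norms} follows from Lemma \ref{logup} and Schur's test. In Case 2 it follows from Lemma \ref{cauchy}.

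For fixed $z$, the function $t_m(z,\cdot)$ is Lipschitz and vanishes on $\partial\Omega$, so it belongs to $W^{1,2}_0(\Omega)$. Integration by parts gives \eqref{hom}.

In Case 1, if $g\in C_0^\infty(\Omega)$, then $Tg$ is the $z$-derivative of the Green potential of $g$, which lies in $W_0^{1,2}(\Omega)$. Hence $Tg$ is orthogonal to the holomorphic $L^2$ functions. By density this holds for all $g\in L^2(\Omega)$. Since $u-Tg$ is holomorphic, it equals $Pu$.
\end{proof}

Operators acting in different variables commute. Put $Q^{(m)}=P_1^{(m)}\cdots P_n^{(m)}$ and
\begin{equation}\label{H}
\begin{gathered}
R_{m,j}=\Big(\prod_{i<j}P_i^{(m+1)}\Big)\big(T_j^{(m+1)}-T_j^{(m)}\big)\Big(\prod_{i>j}P_i^{(m)}\Big),\\
H[f]=\sum_{m=0}^\infty\sum_{j=1}^nR_{m,j}f_j .
\end{gathered}
\end{equation}

\begin{theorem}\label{series}
(i) If $\|f\|_p<\infty$, the series \eqref{H} converges absolutely in $L^p(\Omega^n)$, and $\|H[f]\|_p\le C\lambda^nn!\,\|f\|_p$.

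(ii) If $u\in L^2(\Omega^n)$ and $\dbar u=f\in L^2_{(0,1)}(\Omega^n)$, then for every $M\ge1$
\[
u-Q^{(M)}u=\sum_{m=0}^{M-1}\sum_{j=1}^nR_{m,j}f_j .
\]
\end{theorem}

\begin{proof}
By \eqref{norms},
\begin{align*}
\sum_{m,j}\|R_{m,j}\|&\le Cn\lambda^{n-1}\sum_{m\ge0}e^{-m}(m+1+C_1)^{n-1}\\
&\le Cen\lambda^{n-1}\int_0^\infty e^{-x}(x+1+C_1)^{n-1}dx\le Ce^{2+C_1}\lambda^{n-1}n!.
\end{align*}
This proves (i). For (ii), telescoping in $j$ gives
\[
Q^{(m)}-Q^{(m+1)}=\sum_{j=1}^n\Big(\prod_{i<j}P_i^{(m+1)}\Big)\Big(\prod_{i>j}P_i^{(m)}\Big)\big(P_j^{(m)}-P_j^{(m+1)}\big).
\]
Applying \eqref{hom} on almost every slice, we get $(P_j^{(m)}-P_j^{(m+1)})u=(T_j^{(m+1)}-T_j^{(m)})f_j$. Now sum over $m$ and use $Q^{(0)}=I$.
\end{proof}

\section{Proof of Theorem \ref{A}}

\subsection{The upper bound}

We use Case 1. Let $u=S[f]$. The Bergman projection of $\Omega^n$ is $P_1\cdots P_n$, so $P_1\cdots P_nu=0$. Telescoping $Q^{(M)}-P_1\cdots P_n$ and using Proposition \ref{one}, we obtain
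\[
Q^{(M)}u=\sum_{j=1}^n\Big(\prod_{i<j}P_i\Big)\Big(\prod_{i>j}P_i^{(M)}\Big)\big(T_j-T_j^{(M)}\big)f_j .
\]
Hence $\|Q^{(M)}u\|_2\le Cne^{-M}(M+C_1)^{n-1}\|f\|_2\to0$ as $M\to\infty$. By Theorem \ref{series}(ii), $S[f]=H[f]$. Part (i) of Theorem \ref{A} now follows from Theorem \ref{series}(i).

\subsection{The lower bound}

Fix $n$, and let $v_s$ and $a_\nu$ be as in Lemma \ref{loglow}. Choose a measurable function $\omega_\nu(s)$ of modulus one with $\omega_\nu(s)(Pv_s(a_\nu))^n=|Pv_s(a_\nu)|^n$. Define
\[
u_\nu(w)=\int_0^1\omega_\nu(s)\prod_{j=1}^nv_s(w_j)\,ds .
\]
Write $r_j=|w_j-a|$ and $\sigma=\sum_j1/r_j$. Then $|u_\nu(w)|\le1/\sigma\le r_1$. By \eqref{vs},
\[
|\partial_{\bar w}v_s(w_j)|\le\Big(\frac1{r_j}+\frac s{2r_j^2}\Big)e^{-s/r_j},
\]
and therefore
\[
\sum_j|\partial_{\bar w_j}u_\nu|\le\int_0^\infty\Big(\sigma+\frac{s\sigma^2}2\Big)e^{-s\sigma}ds=\frac32 .
\]
The function $S[\dbar u_\nu]=u_\nu-P_1\cdots P_nu_\nu$ is continuous on $\Omega^n$. Evaluating it at $(a_\nu,\dots,a_\nu)$ gives
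\[
\|S[\dbar u_\nu]\|_\infty\ge\int_0^1|Pv_s(a_\nu)|^nds-|a_\nu-a| .
\]
By Lemma \ref{loglow} and Fatou's lemma, the lower limit of the right side is at least
\[
\int_0^{e^{-C}}\Big(\log\frac1s-C\Big)^nds=e^{-C}n!.
\]
Taking $f=\frac23\dbar u_\nu$ with $\nu$ large proves Part (ii).\qed

\section{Proof of Theorem \ref{B}}

\subsection{The upper bound}

Let $H$ be given by \eqref{H} in Case 2. By Theorem \ref{series}(i), we only need to show that $\dbar H[f]=f$ for bounded $\dbar$-closed $f$.

By Theorem \ref{A}, $u=S[f]$ is bounded. By Theorem \ref{series}, $Q^{(M)}u\to u-H[f]$ in $L^\infty$. For each $j$, \eqref{hom} gives
\[
Q^{(M)}u=\Big(\prod_{i\ne j}P_i^{(M)}\Big)(u-T_jf_j)+\Big(\prod_{i\ne j}P_i^{(M)}\Big)\big(T_j-T_j^{(M)}\big)f_j .
\]
The first term is annihilated by $\partial_{\bar z_j}$. The second tends to zero in $L^\infty$ by \eqref{norms}. So $u-H[f]$ is holomorphic, which proves Part (i).

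\subsection{Reduction to the polydisc}

Let $\psi:\Omega\to D$ be a proper holomorphic map, for instance an Ahlfors map \cite{Be}. Each $\psi\circ\phi_\gamma^{-1}$ extends across the unit circle by reflection, so $\psi'$ is bounded. Put $\Psi(z)=(\psi(z_1),\dots,\psi(z_n))$. For $h$ holomorphic on $\Omega^n$, let $\operatorname{tr}h(\zeta)$ be the mean of $h$ over the finite set $\Psi^{-1}(\zeta)$, counted with multiplicity. Then $\operatorname{tr}h$ is holomorphic on $D^n$.

\begin{lemma}\label{transfer}
Let $u\in C^1(\overline D^n)$ and $f=\dbar(u\circ\Psi)$. Then $\|f\|_*\le C\|\dbar u\|_*$. If $\dbar v=f$ on $\Omega^n$, then $h=\operatorname{tr}(u\circ\Psi-v)$ is holomorphic and $\|u-h\|_\infty\le\|v\|_\infty$.
\end{lemma}

\begin{proof}
The first claim is the chain rule. For the second, $u\circ\Psi-v$ is holomorphic, so $v$ may be taken continuous. Then $u(\zeta)-h(\zeta)$ is the mean of $v$ over $\Psi^{-1}(\zeta)$.
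\end{proof}

\subsection{The lower bound}

Let $E$ be a linear solution operator. We may assume that $B=\sup\{\|E[f]\|_\infty:\|f\|_*\le1\}$ is finite. Taking $v=E[f]$ in Lemma \ref{transfer}, we get a linear map $Q:C^1(\overline D^n)\to H^\infty(D^n)$ with
\begin{equation}\label{Q}
\|u-Qu\|_\infty\le CB\|\dbar u\|_* .
\end{equation}
In particular, $Q$ is bounded and fixes holomorphic functions.

We use the classical device of averaging a projection (see \cite{Ru}). Let $\TT$ be the unit circle; all tori carry normalized Haar measure. For $\tau\in\TT^n$ put $u_\tau(z)=u(\tau z)=u(\tau_1z_1,\dots,\tau_nz_n)$, and define
\[
\widetilde Qu(z)=\int_{\TT^n}(Qu_\tau)(\bar\tau z)\,d\tau .
\]
Then $\widetilde Q$ also satisfies \eqref{Q}. For $\mu\in\mathbb Z^n$, let $e_\mu$ be the monomial whose $j$-th factor is $z_j^{\mu_j}$ if $\mu_j\ge0$ and $\bar z_j^{|\mu_j|}$ otherwise. We have $(e_\mu)_\tau=\tau^\mu e_\mu$, and $Qe_\mu$ is holomorphic. It follows that
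\begin{equation}\label{mono}
\widetilde Qe_\mu=e_\mu\ \text{ if all }\mu_j\ge0,\qquad\widetilde Qe_\mu=0\ \text{ otherwise}.
\end{equation}

For $s>0$, $z\in\overline D$ and $0<\delta<1/e$, put
\[
g_s(z)=\log(1-z+s)+\frac s{1-z+s},\qquad y_s=\frac2\pi\operatorname{Im}g_s,
\]
and on $\overline D^n$ put
\[
U(z)=\int_\delta^{1/e}\prod_{j=1}^ny_s(z_j)\,ds .
\]
We first estimate $y_s$. Write $r=|1-z|$ and $1-z+s=Re^{i\theta}$ with $|\theta|<\pi/2$. Then $y_s=\frac2\pi(\theta-\frac sR\sin\theta)$ and $s\le R$, so $|y_s|\le\frac2\pi|\theta|$. Also $\frac\pi2-|\theta|\ge\cos\theta\ge s/(r+s)$. Finally, $|g_s'|=r/R^2$ and $R^2\ge r^2+s^2$. Hence
\[
|y_s|\le\exp\Big(-\frac2\pi\,\frac s{r+s}\Big),\qquad|\partial_{\bar z}y_s|=\frac{|g_s'|}\pi\le\frac2\pi\,\frac r{(r+s)^2}.
\]
With $\Phi(s)=\frac2\pi\sum_js/(|1-z_j|+s)$, this gives
\begin{equation}\label{dU}
\sum_j|\partial_{\bar z_j}U|\le e^{2/\pi}\int_0^\infty\Phi'(s)e^{-\Phi(s)}ds\le2 .
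\end{equation}

For $s\ge\delta$, $g_s$ is holomorphic in $|z|<1+\delta$. So the expansion of $U$ in the monomials $e_\mu$ converges in $C^1(\overline D^n)$. Since $g_s(0)$ is real, \eqref{mono} shows that $\widetilde QU=U^+$, where
\[
U^+(z)=\int_\delta^{1/e}\prod_{j=1}^n\frac{g_s(z_j)-g_s(0)}{\pi i}\,ds .
\]
Now $U(1,\dots,1)=0$ and $g_s(0)-g_s(1)\ge\log(1/s)-1$. Therefore
\begin{equation}\label{Uminus}
\|U-U^+\|_\infty\ge\pi^{-n}\int_\delta^{1/e}\Big(\log\frac1s-1\Big)^nds\ge\frac{n!}{3\pi^n}
\end{equation}
if $\delta$ is small, because the integral tends to $n!/e$ as $\delta\to0$. By \eqref{Q} and \eqref{dU}, $B\ge c\pi^{-n}n!$. This proves Part (ii).\qed

\section{Proof of Theorem \ref{C}}

We construct a function on $D^{2d}$ that has small $\dbar$ but is far from $H^\infty$. It is a sum over about $d^d$ dyadic scales. At each scale we place truncated peak polynomials at more points than a holomorphic function of that homogeneity can interpolate. The resulting errors all occur at the same points, and their squares add up. The truncation is arranged so that the effective overlap of the $\dbar$-terms is only $(C\log^2d)^d$.

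The use of orthogonality over dyadic boxes of one fixed volume is modeled on Roth's method in discrepancy theory \cite{Ro}. Lemma \ref{small} is an estimate of Salem--Zygmund type \cite{Ka}. Until the last subsection, all constants are absolute.

\subsection{Truncated peak polynomials}

For an integer $l\ge1$, $x\in\TT$ and $(z,w)\in\CC^2$, put
\[
p_l(z,w;x)=2^{-l}\sum_{i=0}^{2^l-1}(\bar xz)^iw^{2^l-1-i}.
\]

\begin{lemma}\label{dir}
For $(z,w)\in\overline D^2$ and $t>0$,
\[
|p_l|\le\min\Big\{1,\frac{2^{1-l}}{|z-xw|}\Big\},\qquad\int_\TT|p_l|^2dx\le2^{-l},\qquad\int_{\{|z-xw|\le t\}}|p_l|^2dx\le t .
\]
\end{lemma}

\begin{proof}
The first estimate follows by summing the geometric series, and the second from Parseval's identity. For the third, we may assume $R=\max\{|z|,|w|\}>0$. Then $|p_l|^2\le R$. A disc of radius $t$ meets any circle in a set of length at most $2\pi t$. Since $|z-xw|=|\bar xz-w|$, the set of integration has measure at most $t/R$.
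\end{proof}

Let $d$ be a large integer, and set $q=\lceil d/\log d\rceil$ and $\eta=\frac12d^{-d/q}$. Then
\begin{equation}\label{par}
2q\le d,\qquad(2\eta)^q=d^{-d},\qquad d^{2q}\le C^d,\qquad\log\frac1\eta\le2\log^2d .
\end{equation}
On $\{1,\dots,d\}^d$ the sum $k_1+\dots+k_d$ takes at most $d^2$ values. So there is an integer $J\le d^2$ such that
\[
\KK=\{k\in\{1,\dots,d\}^d:\ k_1+\dots+k_d=J\}\quad\text{satisfies}\quad d^{d-2}\le|\KK|\le d^d .
\]

Fix a smooth $\beta:[0,\infty)\to[0,1]$ with $\beta=1$ on $[0,1]$ and $\beta=0$ on $[2,\infty)$. For $Z=(z_1,w_1,\dots,z_d,w_d)$, $x\in\TT^d$ and $k\in\KK$, write $\sigma_j=|z_j-x_jw_j|$ and define
\[
p_{k,x}(Z)=\prod_{j=1}^dp_{k_j}(z_j,w_j;x_j),\qquad
u_{k,x}=\bigg[1-\beta\bigg(\frac1q\sum_{j=1}^d\beta\Big(\frac{2^{k_j}\sigma_j}\eta\Big)\bigg)\bigg]p_{k,x}.
\]
The function $u_{k,x}$ is smooth on $\CC^{2d}$. Let
\begin{align*}
A_{k,x}&=\{Z:\ 2^{k_j}\sigma_j\le2\eta\text{ for at least $q$ indices }j\},\\
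B_{k,x}&=\{Z\in A_{k,x}:\ 2^{k_j}\sigma_j\le\eta\text{ for at most $2q$ indices }j\}.
\end{align*}
Outside $A_{k,x}$ the sum in the definition of $u_{k,x}$ is less than $q$. On $A_{k,x}\setminus B_{k,x}$ it is greater than $2q$. Hence, for each of the $2d$ coordinates $\zeta$ of $Z$,
\begin{equation}\label{supp}
|u_{k,x}|\le|p_{k,x}|\mathbf 1_{A_{k,x}},\qquad|\partial_{\bar\zeta}u_{k,x}|\le\Gamma\,|p_{k,x}|\mathbf 1_{B_{k,x}},\qquad\Gamma=\frac{C2^d}\eta .
\end{equation}
All second derivatives of $u_{k,x}$ are at most $C\Gamma^2$ on $\overline D^{2d}$. By \eqref{par}, $\Gamma\le C^d$.

\begin{lemma}\label{overlap}
For every $Z\in\overline D^{2d}$ and $k\in\KK$,
\begin{equation}\label{mean}
\int_{\TT^d}|p_{k,x}(Z)|^2\,\mathbf 1_{A_{k,x}}(Z)\,dx\le2^{-J}\Big(\frac2d\Big)^d .
\end{equation}
Moreover, with $\Lambda=(C\log^2d)^d$, for all $Z\in\overline D^{2d}$ and $x\in\TT^d$,
\begin{equation}\label{sup}
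F_x(Z):=\sum_{k\in\KK}|p_{k,x}(Z)|^2\,\mathbf 1_{B_{k,x}}(Z)\le\Lambda .
\end{equation}
\end{lemma}

\begin{proof}
Fix a set $I$ of $q$ indices. By Lemma \ref{dir}, the integral of $|p_{k,x}(Z)|^2$ over those $x$ for which $2^{k_j}\sigma_j\le2\eta$ for all $j\in I$ is at most $(2\eta)^q2^{-J}$. There are at most $2^d$ sets $I$, so \eqref{mean} follows from \eqref{par}.

If $Z\in B_{k,x}$, there is a set $I$ of $2q$ indices such that $2^{k_j}\sigma_j>\eta$ for all $j\notin I$. For fixed $I$, sum over all $k\in\{1,\dots,d\}^d$ with this property. The sum factors over $j$. An index $j\in I$ contributes at most $d$. An index $j\notin I$ contributes at most
\[
\sum_{l:\,2^l\sigma_j>\eta}\min\Big\{1,\frac4{(2^l\sigma_j)^2}\Big\}\le\log_2\frac1\eta+4 .
\]
Thus $F_x(Z)\le2^dd^{2q}(\log_2(1/\eta)+4)^d$, and \eqref{par} gives \eqref{sup}.
\end{proof}

\subsection{A random sum}

Let $N=2^{J+1}$. Take points $x^1,\dots,x^N$ uniformly distributed in $\TT^d$ and uniform signs $\varepsilon_{k,i}=\pm1$, all independent. Put
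\[
u_k=\sum_{i=1}^N\varepsilon_{k,i}\,u_{k,x^i},\qquad u=\sum_{k\in\KK}u_k .
\]
Norms in this subsection are taken on $D^{2d}$.

\begin{lemma}\label{small}
$\EE\|\dbar u\|_\infty^2\le(C\log d)^{2d}$.
\end{lemma}

\begin{proof}
Fix $Z\in\overline D^{2d}$ and let $Y=\sum_iF_{x^i}(Z)/\Lambda$. By Lemma \ref{overlap}, $Y$ is a sum of independent variables with values in $[0,1]$, and
\[
\EE Y\le N|\KK|\,2^{-J}(2/d)^d/\Lambda\le2^{d+1}/\Lambda\le1 .
\]
Since $e^y\le1+2y$ on $[0,1]$, we get $\EE e^Y\le e^2$. Hence $\EE Y^\ell\le e^2\ell!$ for every integer $\ell\ge1$.

Let $g$ be a coefficient of $\dbar u$. Khintchine's inequality in the signs and \eqref{supp} give
\[
\EE|g(Z)|^{2\ell}\le(2\ell\,\Gamma^2\Lambda)^\ell\,\EE Y^\ell\le e^2(2\ell^2\Gamma^2\Lambda)^\ell .
\]
The sum defining $u$ has at most $2^{d^2+1}d^d$ terms. So for every outcome, $g$ has Lipschitz constant at most $e^{Cd^2}$ on $\overline D^{2d}$. There is therefore a fixed set $\mathcal N\subset\overline D^{2d}$ of at most $e^{Cd^3}$ points such that $\|g\|_\infty\le1+\max_{\mathcal N}|g|$. With $\ell=d^3$, Jensen's inequality yields
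\[
\EE\max_g\max_{\mathcal N}|g|^2\le\big(2de^2|\mathcal N|\big)^{1/\ell}\,2\ell^2\Gamma^2\Lambda\le Cd^6\Gamma^2\Lambda .
\]
The lemma follows from the bounds for $\Gamma$ and $\Lambda$.
\end{proof}

\begin{lemma}\label{far}
There is a random variable $X$ with $\EE X\ge d^{d-2}/8$ such that, for every outcome, $\|u-h\|^2_\infty\ge X$ for all holomorphic $h$ on $D^{2d}$.
\end{lemma}

\begin{proof}
Let $V_k$ be the space of holomorphic polynomials that are homogeneous of degree $2^{k_j}-1$ in $(z_j,w_j)$ for each $j$. Its dimension is $2^J=N/2$. Let $h_k$ be the part of the Taylor series of $h$ that lies in $V_k$.

Let $\tau\in\TT^d$ act by $(z_j,w_j)\mapsto(\tau_jz_j,\tau_jw_j)$. This action leaves each $\sigma_j$ unchanged. So $u_k$ and $h_k$ both transform by the character $\prod_j\tau_j^{2^{k_j}-1}$, and different $k$ give different characters. Bessel's inequality for $\tau\mapsto(u-h)(\tau Z)$ gives
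\begin{equation}\label{bessel}
\sum_{k\in\KK}|u_k(Z)-h_k(Z)|^2\le\|u-h\|_\infty^2
\end{equation}
for $Z\in D^{2d}$. By continuity this holds on $\overline D^{2d}$.

Put $Z^i=(x^i_1,1,\dots,x^i_d,1)$. Let $\Pi_k$ be the orthogonal projection of $\CC^N$ onto the orthogonal complement of $\{(v(Z^i))_i:v\in V_k\}$. It has rank at least $N/2$ and does not depend on the signs. Let $M_k$ be the matrix with $(i,i')$ entry $u_{k,x^{i'}}(Z^i)$, and let $\varepsilon_k=(\varepsilon_{k,i})_i$. Then $(u_k(Z^i))_i=M_k\varepsilon_k$. Averaging \eqref{bessel} over the points $Z^i$, we obtain
\[
\|u-h\|_\infty^2\ge X:=\frac1N\sum_{k\in\KK}|\Pi_kM_k\varepsilon_k|^2 .
\]

The diagonal entries of $M_k$ equal $1$, because there all $\sigma_j$ vanish and $d\ge2q$. For $i\ne i'$, the points $Z^i$ and $x^{i'}$ are independent. By \eqref{supp} and \eqref{mean}, the Hilbert--Schmidt norm satisfies
\[
\EE\|M_k-I\|_{HS}^2\le N^22^{-J}(2/d)^d=2N(2/d)^d\le N/8 .
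\]
The mean of $|\Pi_kM_k\varepsilon_k|^2$ over the signs is
\[
\|\Pi_kM_k\|_{HS}^2\ge\tfrac12\|\Pi_k\|_{HS}^2-\|M_k-I\|_{HS}^2\ge\tfrac N4-\|M_k-I\|_{HS}^2 .
\]
Hence $\EE X\ge|\KK|/8\ge d^{d-2}/8$.
\end{proof}

\subsection{Completion of the proof}

By Lemmas \ref{small} and \ref{far}, there is an outcome for which
\[
X>\frac{d^{d-2}}{16\,(C\log d)^{2d}}\,\|\dbar u\|_\infty^2 .
\]
In particular $X>0$, so $u$ is not holomorphic. After multiplying $u$ by a constant, we have $\|\dbar u\|_\infty=1$ and
\[
\|u-h\|_\infty\ge\Big(\frac{c\,d}{\log^2d}\Big)^{d/2}\qquad\text{for all holomorphic }h .
\]

For large $n$, take $d=\lfloor n/2\rfloor$. If $n$ is odd, regard $u$ as a function on $D^n$ independent of the last variable. The lower bound persists, as one sees by setting that variable equal to zero. By Lemma \ref{transfer}, the form $f=\dbar(u\circ\Psi)$ satisfies $\|f\|_*\le Cn$, and every solution of $\dbar v=f$ on $\Omega^n$ has $\|v\|_\infty\ge(cd/\log^2d)^{d/2}$. Dividing $f$ by $Cn$ proves Theorem \ref{C} for large $n$.

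For the finitely many remaining $n$, take $f=d\bar z_1$ and decrease $c$. This is possible because $\bar z$ has positive distance from $H^\infty(\Omega)$.\qed

\section{Remarks}

The constant in Theorem \ref{A}(i) is uniform in $p$. For a fixed $1<p<\infty$ the growth is at most exponential, and its rate can be identified. Let $\|P\|_p$ be the norm of $P$ on $L^p(\Omega)$, which is finite by \cite[Corollary 2.6]{Li}. Let $s_n(p)$ be the best constant in $\|S[f]\|_p\le s_n(p)\|f\|_p$ on $\Omega^n$.

\begin{proposition}
For $1<p<\infty$, we have $\lim_{n\to\infty}s_n(p)^{1/n}=\|P\|_p$.
\end{proposition}

\begin{proof}
Since $\|P\|_p\ge1$, formula \eqref{liformula} gives $s_n(p)\le Cn\|P\|_p^{n-1}$. Forms depending only on $z_1$ show that $s_n(p)\ge s_1(p)>0$. If $v\in C_0^\infty(\Omega)$ and $\|v\|_p=1$, then the form $f=\dbar\prod_jv(z_j)$ gives
\[
s_n(p)\ge\frac{\|Pv\|_p^n-1}{\|\partial_{\bar z}v\|_p}.
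\]
Thus $\liminf s_n(p)^{1/n}\ge\max\{1,\|Pv\|_p\}$. Now take the supremum over $v$.
\end{proof}

For data with values in general Banach spaces, the gap in \eqref{kappa} disappears. The operator $H$ of Theorem \ref{B} was estimated through the absolute values of scalar kernels. So it acts with the same bound $C\pi^{-n}n!$ on bounded continuous forms with values in any Banach space. Applying linear functionals shows that it still solves the equation. No other solution has a better order.

\begin{proposition}
For each $n$ there are a Banach space $\mathcal X$ and a smooth $\mathcal X$-valued $\dbar$-closed $(0,1)$-form on $D^n$, with coefficients of norm at most $2$, all of whose solutions have sup-norm at least $n!/(3\pi^n)$.
\end{proposition}

\begin{proof}
Let $\mathcal X$ consist of those $g\in C(\TT^n)$ with $\widehat g(\mu)=0$ whenever all $\mu_j\ge0$. With $U$ and $U^+$ as in Section 5, define $W:D^n\to\mathcal X$ by $W(z)(\tau)=(U-U^+)(\tau z)$. By \eqref{dU}, the coefficients of $\dbar W$ have norm at most $2$. If $h:D^n\to\mathcal X$ is holomorphic, its Taylor expansion shows that $\int_{\TT^n}h(\tau z)(\bar\tau)\,d\tau=0$. Hence
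\[
\int_{\TT^n}(W-h)(\tau z)(\bar\tau)\,d\tau=(U-U^+)(z),
\]
and the claim follows from \eqref{Uminus}.
\end{proof}

For scalar data, we do not know whether $\log\kappa_n(\Omega)/(n\log n)$ converges. By \eqref{kappa}, all its limit points lie in $[1/4,1]$.

\end{document}
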